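# A short proof of rotational symmetry for noncollapsed translators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a convex, noncollapsed, uniformly 3-convex translator in $\mathbb R^{n+1}$ with a tip has $SO(n-1)$ symmetry. We give a short proof, based on one global barrier for the linearized flow and one decay estimate on the round cylinder. The proof needs no description of the non-cylindrical regions, and it applies to every ancient noncollapsed flow.

## 1. Introduction

An *ancient $\alpha$-noncollapsed flow* is a smooth, properly embedded mean curvature flow $M_t=\partial K_t\subset\mathbb R^{n+1}$, defined for all sufficiently negative times, such that $K_t$ is convex, $H>0$, and each $x\in M_t$ lies on a ball of radius $\alpha/H(x,t)$ contained in $K_t$. Its blow-downs are shrinking cylinders $\mathbb R^k\times S^m$, where $k+m=n$ and $m\ge1$ depends only on the flow (see Section 2).

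**Theorem 1.** *If an ancient noncollapsed flow has blow-down $\mathbb R^k\times S^m$, then there is an affine $k$-plane $\ell$ such that every $M_t$ is invariant under the group $SO(m+1)$ of rotations about $\ell$.*

**Corollary 2.** *Every complete, convex, noncollapsed, uniformly 3-convex translating soliton $M^n\subset\mathbb R^{n+1}$ has $SO(n-1)$ symmetry.*

Corollary 2 is the main theorem of Zhu [Z2], without his assumption that the mean curvature attains its maximum.

### Previous results

In the uniformly 2-convex case, rotational symmetry is due to Haslhofer [Has] for translators, and to Brendle–Choi [BC] and Angenent–Daskalopoulos–Sesum [ADS] for ancient flows. Zhu treated the 3-convex case in [Z1] for $n=3$ and in [Z2] for all $n$. His proof combines four ingredients:

- a local symmetry improvement theorem on cylinders;
- a second improvement theorem on $\mathrm{Bowl}\times\mathbb R$;
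- lemmas for patching locally defined rotation fields;
- a canonical neighborhood theorem, which rests on the classification in [BC].

Du–Zhu [DZ] extended the improvement theorems to all cylinders and deduced the symmetry of $k$-ovals.

The strongest known result is Bamler and Lai's classification of all ancient asymptotically cylindrical flows [BL1, BL2], which contains Theorem 1. It uses high-order asymptotic expansions and a stability estimate for the bowl times a Euclidean factor. Choi–Haslhofer [CH] gave a short argument for two of its three cases. The case they leave untouched is that of the translating oval-bowls, which is the essential case of Zhu's theorem.

### What is new

The statements above are thus known, and our contribution is the proof. It uses none of the results just listed. It also needs no uniqueness or rate of convergence for the blow-down, and the bowl soliton never appears.

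The new ingredient is Lemma 4: over a unit time interval, a bound
$$|u|\le H^{1+\sigma}(1+|x|^2)^2$$
on a Jacobi field persists up to a constant factor, *on the whole hypersurface*. We can therefore measure the asymmetry of an entire time slice by one number, using one axis. After parabolic rescaling, the contribution of the far region decays simply because the weight grows. The near region is almost a round cylinder, where we separate variables.

Linearizing on the cylinder and moving the axis to remove the slow modes is an idea from [B, Has, BC], also used by Zhu. We organize it as an excess decay argument in the manner of De Giorgi. The combination of $|A|^2/H^2$ with a small power of $H$, and the use of the Codazzi equation in Lemma 3, are modeled on Huisken's pinching estimate [Hu1].

## 2. Standard facts

Let $\nu$ be the outward normal, so that $A\ge0$ and $H^2/n\le|A|^2\le H^2$. Constants $C$ depend only on $n$ and $\alpha$. We use the following basic facts about ancient $\alpha$-noncollapsed flows.

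**(F1) Curvature estimate** [HK, Theorem 1.8]. There is $\delta=\delta(n,\alpha)>0$ such that, with $r=1/H(x,t)$, we have $|A|\le Cr^{-1}$ and $|\nabla A|\le Cr^{-2}$ on $M_t\cap B(x,\delta r)$.

**(F2) Compactness** [HK, Theorems 1.12 and 1.14]. A sequence of such flows with $0\in M_0$ and $H(0,0)=1$ has a subsequence converging locally smoothly, for $t\le0$, to such a flow.

**(F3) Blow-down** ([HK, Theorem 1.14] with Huisken's monotonicity formula [Hu2]; see also [W]). If $t_j\to-\infty$, a subsequence of the flows
$$M^j_t=|t_j|^{-1/2}M_{|t_j|t}\tag{1}$$
converges locally smoothly for $t<0$, with multiplicity one, to a rotated copy of
$$\Sigma_t=\mathbb R^k\times S^m\big(\sqrt{2m|t|}\big),\qquad k+m=n,\quad m\ge1.$$

**(F4) Strong maximum principle** [Ham]. If $A$ has rank one at some point of $M_{0}$, then $M_t=\mathbb R^{n-1}\times\Gamma_t$ for $t\le 0$, up to rotation, where $\Gamma_t$ is a flow of plane curves.

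We also use the Gage–Hamilton theorem [GH] that closed convex curves shrink to round points.

The integer $m$ in (F3) is independent of the sequence. Indeed, $\operatorname{dist}(0,M_t)/\sqrt{|t|}$ is continuous in $t$ and accumulates only in the finite set $\{\sqrt2,\sqrt4,\dots,\sqrt{2n}\}$, so it converges as $t\to-\infty$.

From (F1) we get
$$|\nabla A|\le CH^2,\qquad \frac1{H(x,t)}\le C\Big(\frac1{H(x',t)}+|x-x'|\Big)\quad\text{for }x,x'\in M_t.\tag{2}$$
For the second inequality, note that either $|x-x'|\ge\delta/H(x,t)$ or $H(x',t)\le CH(x,t)$. Taking $x'$ to be a point nearest the origin and using (F3), we obtain
$$H^{-1}\le C\big(\sqrt{|t|}+|x|\big)\quad\text{on }M_t,\text{ for all sufficiently negative }t.\tag{3}$$

A *Jacobi field* is a solution, possibly vector valued, of
$$(\partial_t-\Delta)u=|A|^2u.$$
Examples are $H$, and $\langle X,\nu\rangle$ for any Killing field $X$ of $\mathbb R^{n+1}$. The Weingarten map $A$ satisfies the same equation [Hu1].

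## 3. A global bound for Jacobi fields

Write $\hat A=A/H$.

**Lemma 3.** *There is $\Lambda=\Lambda(n,\alpha)>0$ such that every ancient $\alpha$-noncollapsed flow satisfies*
$$|\nabla\log H|^2\le\tfrac12|A|^2+2\Lambda|\nabla\hat A|^2.$$

*Proof.* The inequality is scale invariant. Suppose it fails for each $\Lambda=1,2,\dots$ at some point of some flow. Normalize $H=1$ at these points and apply (F2). The limit flow has a point where $H=1$, $\nabla\hat A=0$ and $\nabla H\ne0$.

At this point $\nabla_iA_{jl}=(\nabla_iH)A_{jl}$, so the Codazzi equation gives
$$(\nabla_iH)A_{jl}=(\nabla_jH)A_{il}.$$
Choosing $e_1$ parallel to $\nabla H$ and $i=1$, we find $A_{jl}=0$ for $j\ge2$. Thus $A$ has rank one, and by (F4) the limit is $\mathbb R^{n-1}\times\Gamma_t$.

The flow $\Gamma_t$ is ancient and noncollapsed, so its blow-down is a circle by (F3). Hence $\Gamma_t$ is closed, and it shrinks to a round point. Huisken's monotone quantity centered at that point has the same limit at both ends of the time interval. So $\Gamma_t$ is self-similar, and is therefore a round circle. This contradicts $\nabla H\ne0$. ∎

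**Lemma 4.** *There is $\sigma=\sigma(n,\alpha)\in(0,1)$ with the following property. Let $u$ be a Jacobi field on an ancient $\alpha$-noncollapsed flow for $t\in[s,s']$, where $s'\le s+1$. If $|u|/(1+|x|)$ is bounded, then*
$$\sup_{M_{s'}}\frac{|u|}{H^{1+\sigma}(1+|x|^2)^2}\le C\sup_{M_s}\frac{|u|}{H^{1+\sigma}(1+|x|^2)^2}.$$

*Proof.* By pairing with constant unit vectors, we may assume that $u$ is scalar. Put
$$L=\partial_t-\Delta-2\langle\nabla\log H,\nabla\,\cdot\,\rangle.$$
Since $u$, $A$ and $H$ all satisfy the Jacobi equation,
$$L(u/H)=0,\qquad L|\hat A|^2=-2|\nabla\hat A|^2,\qquad L\log H=|A|^2-|\nabla\log H|^2.$$
Let $\psi=\log H-\Lambda|\hat A|^2$. By Lemma 3 and (2), there is $C_0=C_0(n,\alpha)$ with
$$L\psi\ge\frac{H^2}{2n},\qquad|\nabla\psi|+|\nabla\log H|\le C_0H.$$

Next let $\rho=1+|x|^2+N(t-s)$, where $N>0$. Then $(\partial_t-\Delta)\rho=N-2n$ and $|\nabla\rho|\le2\sqrt\rho$. Our barrier is
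$$\Phi=e^{\sigma\psi}\rho^2.$$
We compute
$$
\begin{aligned}
\frac{L\Phi}\Phi&=\sigma L\psi+2L\log\rho-|\sigma\nabla\psi+2\nabla\log\rho|^2\\
&\ge\Big(\frac\sigma{2n}-2C_0^2\sigma^2\Big)H^2-8C_0\frac H{\sqrt\rho}+\frac{2N-4n-32}\rho.
\end{aligned}
$$
Choose $\sigma\in(0,1)$ so small that the first coefficient is positive. Then choose $N$ so large that the right side is a positive definite quadratic form in $(H,\rho^{-1/2})$. This gives $L\Phi>0$. Since $|\hat A|\le1$, the function $H\Phi$ is comparable to $H^{1+\sigma}(1+|x|^2)^2$, with constants depending only on $n$ and $\alpha$.

Set $f=u/(H\Phi)$. Applying (2) with $x'$ on a fixed trajectory gives $H^{-1}=O(1+|x|)$ uniformly on $[s,s']$. Hence $f=O(|x|^{\sigma-2})$ tends to zero uniformly at spatial infinity. If $f$ attained a positive space-time maximum at a time $t>s$, then at that point
$$0=L(f\Phi)\ge fL\Phi>0,$$
which is absurd. The same applies to $-f$. Thus $\sup_{M_{s'}}|f|\le\sup_{M_s}|f|$. ∎

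## 4. The excess

Fix a flow as in Theorem 1, and translate time so that it is defined for all $t<0$.

An *axis* is an affine $k$-plane $\ell$. Let $\pi_\ell$ be the linear orthogonal projection onto its normal space, and define
$$U_\ell=\pi_\ell(x-q)\wedge\pi_\ell\nu\in\Lambda^2\mathbb R^{n+1},\qquad q\in\ell.$$
This does not depend on the choice of $q$. In an orthonormal basis adapted to $\ell$, the components of $U_\ell$ are the functions $\langle X,\nu\rangle$, where $X$ runs through the standard generators of the rotations about $\ell$. So $U_\ell$ is a Jacobi field of at most linear growth. It vanishes on $M_t$ exactly when $M_t$ is invariant under these rotations.

Write $\mathbb R^{n+1}=\mathbb R^k\oplus\mathbb R^{m+1}$. On the cylinder $\Sigma_t$ we have $x=z+\sqrt{2m|t|}\,\omega$ and $\nu=\omega$, where $z\in\mathbb R^k$ and $\omega\in S^m$. Hence, for every axis $\ell$,
$$U_\ell=\pi_\ell(z-q)\wedge\pi_\ell\omega\quad\text{on }\Sigma_t.\tag{4}$$

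Call $\ell$ *admissible at time $t<0$* if
$$\operatorname{dist}(0,\ell)\le\sqrt{|t|}\qquad\text{and}\qquad|\pi_\ell\nu|\ge\tfrac12\ \text{ on }M_t\cap B\big(0,2n\sqrt{|t|}\big).$$
The second condition serves to exclude rotations of the flat factor of the cylinder. Define
$$\|u\|_t=\sup_{M_t}\frac{|t|^{1-\sigma/2}\,|u|}{H^{1+\sigma}(|t|+|x|^2)^2},\qquad E(t)=\inf_{\ell\text{ admissible at }t}\|U_\ell\|_t.\tag{5}$$
The *excess* $E$ is invariant under rotations and parabolic rescalings about the origin. The admissible axes form a compact set, and $\ell\mapsto\|U_\ell\|_t$ is lower semicontinuous. So the infimum is attained whenever it is finite.

**Lemma 5.** *$E(t)\to0$ as $t\to-\infty$.*

*Proof.* Given $t_j\to-\infty$, pass to a subsequence and rotate so that the flows (1) converge to $\Sigma_t$. The axis $\ell=\mathbb R^k$ is admissible for $M^j_{-1}$ when $j$ is large, and $U_\ell\to0$ locally uniformly. By (3), the quotient defining $\|U_\ell\|_{-1}$ is at most $C(1+|x|)^{\sigma-2}$ for all large $j$. Hence its supremum tends to zero. ∎

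## 5. Decay of the excess

**Proposition 6.** *There is $\theta=\theta(n,\alpha)\in(0,\frac14)$ such that $E(\theta t)\le\frac12E(t)$ for all sufficiently negative $t$.*

*Proof.* Fix $\theta\in(0,\frac14)$, and suppose that there are $t_j\to-\infty$ with
$$\varepsilon_j:=2E(\theta t_j)>E(t_j).$$
We show that this is impossible when $\theta$ is small. All constants $C$ below are independent of $\theta$. By Lemma 5, $0<\varepsilon_j\to0$.

We work on the rescaled flows (1) and pass to subsequences freely. After a rotation, $M^j_t\to\Sigma_t$. Choose axes $\ell_j$, admissible for $M^j_{-1}$, with $\|U_{\ell_j}\|_{-1}\le\varepsilon_j$. Lemma 4 gives the global bound
$$|U_{\ell_j}|\le C\varepsilon_jH^{1+\sigma}(1+|x|^2)^2\quad\text{on }M^j_t,\quad-1\le t<0.\tag{6}$$

**Step 1: linearize.** We may assume $\ell_j\to\ell$. Then $U_\ell=0$ on $\Sigma_{-1}$. By admissibility, $\pi_\ell$ is injective on $\mathbb R^{m+1}$, so the vectors $\pi_\ell\omega$ span a space of dimension $m+1\ge2$. Now (4) forces $\pi_\ell(z-q)=0$ for all $z\in\mathbb R^k$, that is, $\ell=\mathbb R^k$.

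After applying to the $j$th flow a rotation that tends to the identity, we may therefore assume
$$\ell_j=\mathbb R^k+c_j,\qquad c_j\in\mathbb R^{m+1},\quad c_j\to0.$$

By (6) and interior parabolic estimates, $U_{\ell_j}/\varepsilon_j$ converges locally smoothly for $-1<t<0$ to a Jacobi field $u(z,\omega,t)$ on the cylinder. It satisfies
$$\partial_tu=\Delta_zu+\frac{(\Delta_\omega+m)u}{2m|t|},\qquad|u|\le C|t|^{-1}(1+|z|^4).\tag{7}$$

We claim that its expansion in spherical harmonics has the form
$$u=\omega\wedge b(z,t)+u^\perp,\tag{8}$$
where $b$ takes values in $\mathbb R^{m+1}$ and $u^\perp$ contains only harmonics of degree at least two.

To see this, write $M^j_t$ on compact sets as a radial graph $x=z+c_j+r_j(z,\omega,t)\,\omega$. Its normal is given by
$$W_j\nu=\omega-\nabla_zr_j-r_j^{-1}\nabla_\omega r_j,$$
where the normalizing factor $W_j$ tends to $1$. Therefore
$$W_jU_{\ell_j}=-\omega\wedge\nabla_\omega r_j.$$
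The components of the operator $\omega\wedge\nabla_\omega$ are rotation fields of $S^m$, so it preserves the degree of spherical harmonics. It annihilates constants and sends $\langle b,\omega\rangle$ to $\omega\wedge b$. Thus $W_jU_{\ell_j}/\varepsilon_j$ has the form (8), and so does its limit $u$.

**Step 2: solve the linear equation.** By uniqueness for solutions of polynomial growth, (7) gives, for $-\frac12\le t<0$,
$$u(\cdot,t)=e^{(t+1/2)\Delta_z}\,e^{\tau(\Delta_\omega+m)}\,u(\cdot,-\tfrac12),\qquad\tau=\frac1{2m}\log\frac1{2|t|}.$$
Let $|z|\le1$ and $-\frac14\le t<0$.

On harmonics of degree at least two, $\Delta_\omega+m\le-(m+2)$. Since $\tau\ge\frac{\log2}{2m}$, the smoothing property of the heat semigroup on $S^m$ turns the resulting $L^2$ decay into the pointwise bound
$$|u^\perp|\le Ce^{-(m+2)\tau}\le C|t|^{1/2+1/m}.$$

On harmonics of degree one, $\Delta_\omega+m=0$. So $b(\cdot,t)=e^{(t+1/2)\Delta_z}b(\cdot,-\frac12)$ extends smoothly to $t=0$, and $b$, $\nabla b$, $\nabla^2b$, $\partial_tb$ are bounded by $C$ in our region. Let
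$$a(z)=b(0,0)+D_zb(0,0)\,z.$$
The coefficients of this affine map are bounded by $C$. Taylor's theorem now gives
$$|u-\omega\wedge a(z)|\le C\big(|z|^2+\theta+\theta^{1/2+1/m}\big)\quad\text{for }|z|\le1,\ t=-\theta.\tag{9}$$

**Step 3: move the axis.** Let
$$\ell_j'=\{z+c_j-\varepsilon_ja(z):z\in\mathbb R^k\}.$$
These axes converge to $\mathbb R^k$, so they are admissible for $M^j_{-\theta}$ when $j$ is large. The projections and base points of $\ell_j'$ and $\ell_j$ differ by at most $C\varepsilon_j$. Hence, everywhere on $M^j_{-\theta}$,
$$|U_{\ell_j'}-U_{\ell_j}|\le C\varepsilon_j(1+|x|).\tag{10}$$

The expression $U_\ell$ is a smooth function of $(\ell,x,\nu)$. So $(U_{\ell_j'}-U_{\ell_j})/\varepsilon_j$ converges locally uniformly to the derivative at $\varepsilon=0$ of $U_{\ell(\varepsilon)}$ on $\Sigma_{-\theta}$, where $\ell(\varepsilon)=\{z-\varepsilon a(z):z\in\mathbb R^k\}$. Taking $q=z-\varepsilon a(z)$ in (4), we get
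$$U_{\ell(\varepsilon)}=\varepsilon\,\pi_{\ell(\varepsilon)}a(z)\wedge\pi_{\ell(\varepsilon)}\omega,$$
so this derivative is $a(z)\wedge\omega$. Thus, locally uniformly at time $-\theta$,
$$U_{\ell_j'}/\varepsilon_j\to u-\omega\wedge a(z).\tag{11}$$

**Step 4: estimate the new excess.** On $M^j_{-\theta}$ put
$$Q_j=\frac{\theta^{1-\sigma/2}\,|U_{\ell_j'}|}{\varepsilon_j\,H^{1+\sigma}(\theta+|x|^2)^2}.$$
Since $\ell_j'$ is admissible, $\sup Q_j\ge E(\theta t_j)/\varepsilon_j=\frac12$.

Where $|x|\ge1$, inequality (3) gives $H^{-1}\le C|x|$, and so $1+|x|\le CH^{1+\sigma}|x|^4$. By (6) and (10), $|U_{\ell_j'}|\le C\varepsilon_jH^{1+\sigma}|x|^4$ there. Hence
$$\sup_{|x|\ge1}Q_j\le C\theta^{1-\sigma/2}\le C\theta^{1/2}.$$

Where $|x|\le1$, we have $H\to\sqrt{m/(2\theta)}$ uniformly. By (9) and (11),
$$\limsup_{j\to\infty}\ \sup_{|x|\le1}Q_j\le C\sup_{|z|\le1}\frac{\theta^{3/2}\big(|z|^2+\theta+\theta^{1/2+1/m}\big)}{(\theta+|z|^2)^2}\le C\big(\theta^{1/2}+\theta^{1/m}\big).$$

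Altogether $\frac12\le C(\theta^{1/2}+\theta^{1/m})$. This is false when $\theta$ is small in terms of $n$ and $\alpha$. ∎

## 6. Proof of the main results

*Proof of Theorem 1.* For all sufficiently negative $t$, Proposition 6 and Lemma 5 give
$$E(t)\le2^{-i}E(\theta^{-i}t)\to0\qquad\text{as }i\to\infty.$$
The infimum in (5) is attained, so each such $M_t$ is invariant under the rotations about some admissible axis.

It remains to see that one axis works for all times. Let $\mathfrak g_t$ be the space of Killing fields tangent to $M_t$. Lemma 4 shows that $\mathfrak g_t\subset\mathfrak g_{t'}$ for $t<t'$. These spaces are finite dimensional, so $\mathfrak g_t$ is constant for all sufficiently negative $t$. An axis of symmetry at one such time is therefore an axis of symmetry at every time. ∎

*Proof of Corollary 2.* Let $V$ be the velocity, so that $H=-\langle V,\nu\rangle\ge0$. If $H$ vanishes somewhere, then $M$ is a hyperplane by the strong maximum principle and convexity, and the claim is clear.

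Otherwise $M_t=M+tV$ is an ancient noncollapsed flow. Uniform 3-convexity means that the three smallest principal curvatures satisfy $\lambda_1+\lambda_2+\lambda_3\ge\beta H$ for some $\beta>0$. This inequality passes to the blow-down $\mathbb R^k\times S^m$ and forces $k\le2$. So $m+1\ge n-1$, and by Theorem 1, $M$ is invariant under $SO(m+1)\supset SO(n-1)$. ∎

The rotations obtained fix the direction of translation. Indeed, $H=-\langle V,\nu\rangle$ is constant along each orbit. Applied to an orbit on which $\pi_\ell\nu\ne0$, which exists by admissibility, this gives $\pi_\ell V=0$.
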